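\documentclass{amsproc}
\usepackage{amsmath,amssymb,amscd,fullpage}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Su}{\mathscr S}
\newcommand{\Lo}{\mathscr L}
\newcommand{\CP}{\mathbb{CP}^\infty_{-1}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Disks in a background space and the stable homology of spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen and Madsen which describes the
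stable homology of the space of surfaces in a simply connected space $X$ in
terms of $\Omega^\infty(\CP\wedge X_+)$. We deduce it from the case in which $X$
is a point, that is, from the theorems of Harer and of Madsen and Weiss, using
standard properties of homotopy colimits. The deduction needs no twisted
coefficients, curve complexes, cobordism categories or operads, and no group
completion theorem. It also gives a stable range.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is a short proof of the main theorem of Cohen and Madsen \cite{CM} on
surfaces mapping to a background space. We first recall the spaces involved.

Fix a simply connected based space $X$. Let $F_{g,n}$ be a compact, connected,
oriented surface of genus $g$ with $n$ boundary circles, and let
$\Diff(F_{g,n},\partial)$ be its group of orientation preserving diffeomorphisms
fixing the boundary. Given $\gamma:\partial F_{g,n}\to X$, write
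$\Map_\gamma(F_{g,n},X)$ for the space of maps extending $\gamma$. The space of
surfaces in $X$ is, up to homotopy, the Borel construction
\[
\Su_{g,n}(X;\gamma)=\Map_\gamma(F_{g,n},X)_{h\Diff(F_{g,n},\partial)} .
\]
In particular $\Su_{g,n}(\pt)=B\Diff(F_{g,n},\partial)$. Suppose, as in
\cite{CM}, that $n\ge1$ and that $\gamma$ sends one circle $\partial_0$ to the
basepoint. Attaching a torus with two holes along $\partial_0$, and sending it to
the basepoint, defines $T_\#:\Su_{g,n}(X;\gamma)\to\Su_{g+1,n}(X;\gamma)$. The
mapping telescope of these maps is $\Su_{\infty,n}(X;\gamma)$. Let $\CP$ be the
Thom spectrum of the negative of the canonical line bundle on
$\mathbb{CP}^\infty$. We will prove the following, which is
\cite[Theorem 0.1]{CM}.

\begin{theorem}[Cohen--Madsen]\label{main}
For all $X$, $n$ and $\gamma$ as above, there exists a map
\[
\alpha:\Z\times\Su_{\infty,n}(X;\gamma)\longrightarrow\Omega^\infty(\CP\wedge X_+)
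\]
which is an isomorphism on every generalized homology theory.
\end{theorem}

For $X$ a point this is the theorem of Madsen and Weiss \cite{MW}. That case, and
Harer's stability theorem with constant coefficients \cite{Ha}, are the only facts
about the homology of mapping class groups that we assume. Both are also assumed
in \cite{CM}.

The proof has two steps. Both concern a space $\Lo(X)$, the ``space of disks in
$X$''. It is the homotopy colimit, over all finite disjoint unions $U$ of oriented
open disks and all embeddings between them, of the spaces of maps $U\to X$ which
tend to the basepoint at infinity. The first step separates the surface from its
map to $X$.

\begin{theorem}\label{split}
For $g\ge2$ and $n\ge0$ there is a map
\[
\Su_{g,n}(X;\gamma)\longrightarrow\Su_{g,n}(\pt)\times\Lo(X)
\]
which is an isomorphism on $H_q(-;\Z)$ for $q\le 2g/3$. For $n\ge1$ there is such
a map with $g=\infty$, and it is an isomorphism in all degrees.
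\end{theorem}

The reason is that a map from a surface to a simply connected space can be pushed
off any system of arcs, and hence concentrated in disks. Removing disks does not
lower the genus, so by Harer's theorem it does not change the homology of the
moduli space in the stated range. The second step identifies the new factor.

\begin{theorem}\label{disks}
There is a weak equivalence $\Lo(X)\simeq\Omega^\infty(\CP\wedge X)$.
\end{theorem}

Here the point is that a map to $X\vee Y$ is a pair of maps with disjoint supports.
It follows that $\Lo$ takes wedges to products, so that it can be computed after
suspending $X$ many times. Then only a single disk contributes.

Together with Harer's theorem, in the form given in \cite{Wa}, Theorem \ref{split}
also shows that $H_q(\Su_{g,n}(X;\gamma))$ is independent of $g$, $n$ and $\gamma$
for $3q\le 2g-2$. This recovers the stability theorem of \cite{CM}, with the
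improved range due to Boldsen \cite{Bo} and Randal-Williams \cite{RW}.

\medskip
Several approaches to Theorem \ref{main} are known. Cohen and Madsen prove
stability with twisted coefficients, induct over the Postnikov tower of $X$, and
apply a group completion argument to the cobordism category of \cite{GMTW}.
Randal-Williams \cite{RW} obtains the stability from complexes of arcs instead.
Galatius and Randal-Williams \cite{GR} treat $n=1$ without stability, by surgery in
the cobordism category. Aumonier \cite[\S6]{Au} derives a version for closed
surfaces from the Madsen--Weiss theorem by comparing Goodwillie towers.

The work closest to ours is that of Basualdo Bonatto \cite{Ba} and Kranhold
\cite{Kr}, and the two-step outline should be credited to them. Extending an idea
of B\"odigheimer and Tillmann \cite{BT}, Basualdo Bonatto proves a splitting like
Theorem \ref{split} for configurations with summable labels. Kranhold, by operadic
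methods, splits the group completion of the moduli of surfaces with one boundary
circle and labels in a framed $E_2$-algebra, and he identifies the second factor by
means of the iterated bar construction \cite[Theorem 6.6]{Kr}. These results apply
to mapping spaces through the nonabelian Poincar\'e duality of Salvatore, Segal and
Lurie (see \cite{Sa,Lu,AF}), and in this way one can obtain Theorem \ref{main} for
$n=1$.

What we contribute is a direct proof, for all $n$, that uses none of these results
or the theory behind them. The case of duality that we need (Proposition \ref{cut})
comes from the contractibility of an infinite join. The splitting is then one
application of Harer's theorem. An open cover of a mapping space (Lemma
\ref{supports}) takes the place of the recognition principle for double loop spaces.
The covers of configuration spaces that we use are familiar from Weiss's manifold
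calculus \cite{We}, and the delooping method is Segal's \cite{Se}. We do not compare
our map $\alpha$ with the one constructed in \cite{CM}; Theorem \ref{main}, there as
here, asserts the existence of a map.

\medskip
In section 1 we express the space of maps from a surface to $X$ in terms of disks.
Section 2 contains the proof of Theorem \ref{split}. In section 3 we prove Theorem
\ref{disks} and deduce Theorem \ref{main}.

\section{Mapping spaces of surfaces and embedded disks}

The purpose of this section is to prove Proposition \ref{cut}, which makes precise
the statement that maps to $X$ can be concentrated in disks. We begin with notation
and two general facts.

\subsection{Homotopy colimits and the category of disks}

Spaces are compactly generated, and \emph{equivalence} means weak homotopy
equivalence. As usual, we pass to CW approximations when an equivalence has to be
inverted. We take background spaces to be CW complexes, so that their iterated loop
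spaces are well based. We write $\|Y_\bullet\|$ for the thick realization of a
simplicial space. It preserves equivalences and connectivity of maps, and it
preserves finite products up to equivalence \cite[Appendix A]{Se}, \cite{ER}. We
will use the following standard facts.

\begin{enumerate}
\item[(A)] \emph{Open covers} (\cite[Theorem A.3.1]{Lu}; see also \cite{DI}). Let
$a\mapsto N_a$ be an order preserving map from a poset to the open subsets of a
space $N$. Suppose that for each $x\in N$ the poset $\{a: x\in N_a\}$ is nonempty
and directed downwards. Then $\hocolim_a N_a\to N$ is an equivalence.

\item[(B)] \emph{Homotopy fibers} \cite{Pu}. Given a diagram of spaces $Y_a$ over a
fixed space $B$, the homotopy fiber of $\hocolim_a Y_a\to B$ at a point $b$ is
equivalent to the homotopy colimit of the homotopy fibers of the maps $Y_a\to B$
at $b$.
\end{enumerate}

All embeddings of surfaces will be smooth and orientation preserving.

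\begin{definition}
Let $\D$ be the topological category with objects $U_k=\{1,\dots,k\}\times\R^2$,
$k\ge0$, and morphism spaces $\Emb(U_k,U_l)$. For an oriented surface $M$ without
boundary, with one point compactification $M^+$, put
\[
E_M=\Emb(-,M),\qquad A_X(M)=\Map_*(M^+,X).
\]
\end{definition}

Thus $E_M$ is a contravariant functor on $\D$. The space $A_X(M)$ is covariant and
continuous for embeddings of surfaces: a map is extended by the basepoint outside
the image. Note that $A_X(U_k)=(\Omega^2X)^k$. If $M$ is the interior of a compact
surface $F$, then $A_X(M)$ is the space of maps $F\to X$ sending $\partial F$ to the
basepoint.

Let $\Fr_k(M)$ be the space of $k$-tuples of distinct points of $M$, each with an
oriented tangent frame. The usual shrinking argument shows that taking the value and
derivative at the $k$ origins is an equivalence
\begin{equation}\label{frames}
\Emb(U_k,M)\xrightarrow{\ \simeq\ }\Fr_k(M),
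\end{equation}
and it is natural in $M$.

For a contravariant functor $E$ and a covariant functor $A$ from $\D$ to spaces, let
$E\otimes A$ be the two-sided bar construction. This is the thick realization of
\begin{equation}\label{bar}
[p]\longmapsto\coprod_{k_0,\dots,k_p}E(U_{k_p})\times\Emb(U_{k_{p-1}},U_{k_p})
\times\dots\times\Emb(U_{k_0},U_{k_1})\times A(U_{k_0}).
\end{equation}
In each variable it preserves equivalences and commutes with homotopy colimits,
including Borel constructions. An extra degeneracy shows that for $U\in\D$ the
evaluation maps
\begin{equation}\label{yoneda}
\Emb(-,U)\otimes A\longrightarrow A(U),\qquad E\otimes\Emb(U,-)\longrightarrow E(U)
\end{equation}
are equivalences. The homotopy colimit of $A$ is $*\otimes A$. If $A$ takes values in
well based spaces, its \emph{reduced} homotopy colimit is
$(*\otimes A)/(*\otimes *)$. The two are equivalent, because
$*\otimes*=*\otimes\Emb(U_0,-)$ is contractible.

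\begin{definition}
The space $\Lo(X)$ is the reduced homotopy colimit of $A_X$ over $\D$.
\end{definition}

\subsection{Cutting along arcs}

\begin{proposition}\label{cut}
Let $M$ be the interior of a compact oriented surface $F$, not necessarily
connected, and let $X$ be simply connected. Then the evaluation map
\[
E_M\otimes A_X\longrightarrow A_X(M)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Suppose first that $F$ has no closed components. Choose a finite union $C$ of
disjoint, properly embedded arcs cutting $F$ into disks, and let $C_1,C_2,\dots$ be
disjoint parallel copies of $C$. For a finite nonempty set $S$ of positive integers
put
\[
C_S=\bigcup_{i\in S}C_i,\qquad M_S=M-C_S .
\]
Order the sets $S$ by reverse inclusion, and consider the commutative square
\[
\begin{CD}
\hocolim_S\,E_{M_S}\otimes A_X @>>> E_M\otimes A_X\\
@VVV @VVV\\
\hocolim_S\,A_X(M_S) @>>> A_X(M).
\end{CD}
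\]
We show that the left, top and bottom maps are equivalences.

Each $M_S$ is diffeomorphic to an object of $\D$. So the left map is an equivalence
by \eqref{yoneda}.

A configuration of $k$ points meets at most $k$ of the $C_i$, and if it misses $C_S$
and $C_{S'}$ then it misses $C_{S\cup S'}$. By (A), the map
$\hocolim_S\Fr_k(M_S)\to\Fr_k(M)$ is therefore an equivalence for every $k$. By
\eqref{frames}, so is the top map.

For the bottom map, fix $f\in A_X(M)$, regarded as a map $F\to X$. Let $N_i$ be the
space of homotopies, relative to $\partial C_i$, from $f|_{C_i}$ to the constant map
at the basepoint. \emph{Since $X$ is simply connected, $N_i$ is nonempty.} The
homotopy fiber of $A_X(M_S)\to A_X(M)$ at $f$ is the space of homotopies of $f$,
relative to $\partial F$, which end at a map sending $C_S$ to the basepoint.
Restriction to $C_S$ maps this space to $\prod_{i\in S}N_i$, naturally in $S$. It is
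an equivalence, because
\[
(F\times0)\cup\big((\partial F\cup C_S)\times[0,1]\big)\ \subset\ F\times[0,1]
\]
is a cofibration and a homotopy equivalence. By (B), the homotopy fiber of the bottom
map at $f$ is equivalent to
\[
\hocolim_S\ \prod_{i\in S}N_i\ \simeq\ N_1*N_2*N_3*\cdots .
\]
A join of $m$ nonempty spaces is $(m-2)$-connected, so this infinite join is weakly
contractible. As $f$ was arbitrary, the bottom map is an equivalence.

If $F$ has closed components, repeat the argument with disjoint finite sets
$C_i\subset M$, each meeting every component. The left map is then an equivalence by
the case just proved, and the rest is unchanged.
\end{proof}

The arcs serve only to prove that the evaluation map is an equivalence. The map
itself involves no choices. It is natural for embeddings of $M$, and in particular it
is equivariant for diffeomorphisms.

\section{Splitting of the space of surfaces}

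In this section we combine Proposition \ref{cut} with Harer's theorem to prove Theorem
\ref{split}. We take the elements of $\Diff(F,\partial)$ to agree with the identity to
infinite order along $\partial F$. This does not change the homotopy type of the group,
and it lets us extend diffeomorphisms by the identity. For $g\ge2$ the components of
$\Diff(F_{g,n},\partial)$ are contractible \cite{EE,ES}, so Harer's theorem \cite{Ha},
with the range of \cite[Theorems 1.1 and 1.2]{Wa}, gives the following.

\begin{theorem}[Harer stability]\label{harer}
For $g\ge2$ and $n,k\ge0$, the map
\[
B\Diff(F_{g,n+k},\partial)\longrightarrow B\Diff(F_{g,n},\partial)
\]
obtained by filling $k$ boundary circles with disks has vanishing relative integral
homology in degrees $\le 2g/3+1$.
\end{theorem}

What matters for us is that the range does not depend on $k$.

\begin{proof}[Proof of Theorem \ref{split}]
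We may assume that $\gamma$ is constant at the basepoint. Indeed, choose a
null-homotopy of $\gamma$ on each circle where this fails, attach a collar there, and
extend maps over the collar by the null-homotopy and diffeomorphisms by the identity.
This induces equivalences of mapping spaces and of diffeomorphism groups. It commutes
with $T_\#$, which involves only $\partial_0$.

Let $M$ be the interior of $F_{g,n}$ and let $H=\Diff(F_{g,n},\partial)$. Proposition
\ref{cut} and the map $E_M\to*$ give
\begin{equation}\label{zigzag}
\Su_{g,n}(X;\gamma)=A_X(M)_{hH}\ \xleftarrow{\ \simeq\ }\ (E_M)_{hH}\otimes A_X\
\xrightarrow{\ \pi\ }\ BH\times(*\otimes A_X).
\end{equation}
The last space is equivalent to $\Su_{g,n}(\pt)\times\Lo(X)$.

To study $\pi$, consider $E_M(U_k)_{hH}\to BH$. Restriction to the closed unit disks is
an $H$-equivariant equivalence from $E_M(U_k)$ to the space of embeddings of $k$ closed
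disks in $M$. Since $M$ is connected, $H$ acts transitively on this space, and the orbit
map is a fiber bundle \cite{Pa}. The stabilizer is $\Diff(F_{g,n+k},\partial)$. So
$E_M(U_k)_{hH}\to BH$ is equivalent to the map of Theorem \ref{harer}.

By \eqref{bar}, the map $\pi$ is in each simplicial degree a disjoint union of products
of these maps with identity maps. By the K\"unneth theorem and the skeletal filtration,
the relative homology of $\pi$ vanishes in degrees $\le2g/3+1$. This proves the first
assertion.

The map $T_\#$ is induced by an embedding of $M$ in the interior of $F_{g+1,n}$ and the
corresponding homomorphism of diffeomorphism groups. If we use a functorial model of the
Borel construction, both arrows of \eqref{zigzag} commute strictly with the induced maps,
and the induced map on the factor $*\otimes A_X$ is the identity. Passing to mapping
telescopes proves the second assertion.
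\end{proof}

\section{The homotopy type of the space of disks, $\Lo(X)$}

It remains to prove Theorem \ref{disks}. We first show that $\Lo$ takes wedges to
products. We then use this to deloop $\Lo(X)$, and we identify the resulting spectrum.
Throughout, $X$ and $Y$ are simply connected.

\subsection{Disks in a wedge}

The object of this subsection is the following.

\begin{proposition}\label{wedge}
The two collapse maps induce an equivalence $\Lo(X\vee Y)\to\Lo(X)\times\Lo(Y)$.
\end{proposition}

For $W\in\D$, consider the pairs $(P,Q)$ of interiors of disjoint compact subsurfaces of
$W$, possibly empty, ordered by inclusion. They have the following property.
\begin{enumerate}
\item[$(*)$] If $K$ and $K'$ are disjoint compact subsets of $W$, then the poset of pairs
with $K\subset P$ and $K'\subset Q$ is nonempty and directed downwards.
\end{enumerate}

\begin{lemma}\label{supports}
Extension by the basepoint defines an equivalence
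\[
\hocolim_{(P,Q)}\ A_X(P)\times A_Y(Q)\longrightarrow A_{X\vee Y}(W).
\]
\end{lemma}

\begin{proof}
We thicken these subspaces to open sets. Form $Z=X\cup[-1,1]\cup Y$ by attaching the
basepoint of $X$ to $-1$ and that of $Y$ to $1$, and base it at $0$. Then $Z=X'\vee Y'$,
where $X'=X\cup[-1,0]$ and $Y'=[0,1]\cup Y$. Collapsing the interval is a based homotopy
equivalence $c:Z\to X\vee Y$. The sets
\[
N(P,Q)=\{f\in A_Z(W):\ f(W^+-P)\subset Z-X,\ \ f(W^+-Q)\subset Z-Y\}
\]
are open, and $f$ lies in $N(P,Q)$ exactly when the disjoint compact sets $f^{-1}(X)$ and
$f^{-1}(Y)$ lie in $P$ and $Q$ respectively. By $(*)$ and (A), the map
$\hocolim N(P,Q)\to A_Z(W)$ is an equivalence. The equivalence
$c_*:A_Z(W)\to A_{X\vee Y}(W)$ restricts to maps
\begin{equation}\label{collapse}
N(P,Q)\longrightarrow A_X(P)\times A_Y(Q),
\end{equation}
and it suffices to show that these are equivalences.

Put $h_t(s)=(1-t)s$ for $s\in[-1,1]$. Use the homotopy extension property to extend this to
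a homotopy $h_t:Z\to Z$ of the identity which preserves $X'$ and $Y'$. Then $h_t$ also
preserves $Z-X$ and $Z-Y$, and $h_1$ sends these into $Y'$ and $X'$ respectively. So
composition with $h_t$ deforms $N(P,Q)$ into the subspace $A_{X'}(P)\times A_{Y'}(Q)$, and
preserves that subspace. The inclusion of the subspace is therefore a homotopy equivalence.
On it, \eqref{collapse} is induced by the based homotopy equivalences $X'\to X$ and
$Y'\to Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wedge}]
Using the bar construction over $\D\times\D$, define
\[
J(W)=\Emb(-\sqcup-,W)\otimes_{\D\times\D}(A_X\times A_Y).
\]
There is an evaluation map $J(W)\to A_{X\vee Y}(W)$, natural in $W$, $X$ and $Y$. For fixed
$W$ it lies in a commutative square
\[
\begin{CD}
\hocolim_{(P,Q)}\,(E_P\times E_Q)\otimes_{\D\times\D}(A_X\times A_Y) @>>> J(W)\\
@VVV @VVV\\
\hocolim_{(P,Q)}\,A_X(P)\times A_Y(Q) @>>> A_{X\vee Y}(W).
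\end{CD}
\]
The left map is an equivalence by Proposition \ref{cut} for $P$ and for $Q$, since
realization preserves products. The bottom map is an equivalence by Lemma \ref{supports}.
By $(*)$, fact (A) applies to the open subsets $\Fr_k(P)\times\Fr_l(Q)$ of $\Fr_{k+l}(W)$,
so the top map is an equivalence by \eqref{frames}. Hence so is the right map.

Now take the homotopy colimit over $W\in\D$, and interchange the two bar constructions.
Each space $*\otimes\Emb(U_k\sqcup U_l,-)$ is weakly contractible by \eqref{yoneda}. We
obtain equivalences
\[
\Lo(X\vee Y)\ \simeq\ *\otimes J\ \simeq\ *\otimes_{\D\times\D}(A_X\times A_Y)\
\simeq\ \Lo(X)\times\Lo(Y),
\]
all natural in $X$ and $Y$. Since $\Lo(\pt)$ is a point, naturality for $Y\to\pt$ and
$X\to\pt$ identifies the two collapse maps with the two projections, up to equivalences of
their targets.
\end{proof}

\subsection{A delooping argument}

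We need two classical facts about simplicial spaces.

\begin{enumerate}
\item[(C)] (\cite[Theorem 12.3]{May}, applied twice.) Let $X_\bullet$ be a simplicial based
space whose terms are simply connected CW complexes and whose degeneracies are inclusions of
subcomplexes. Let $|X_\bullet|$ be its ordinary realization. Then the natural map
$\|\Omega^2X_\bullet\|\to\Omega^2|X_\bullet|$ is an equivalence.

\item[(D)] (\cite[Proposition 1.5]{Se}.) Let $Y_\bullet$ be a simplicial space such that
$Y_0$ is a point and the $p$ consecutive edges give an equivalence $Y_p\to(Y_1)^p$ for each
$p$. If the resulting monoid $\pi_0Y_1$ is a group, then $Y_1\to\Omega\|Y_\bullet\|$ is an
equivalence.
\end{enumerate}

The evident maps $\Sigma A_X(U)\to A_{\Sigma X}(U)$ induce a map
$\Sigma\Lo(X)\to\Lo(\Sigma X)$.

\begin{proposition}\label{deloop}
The adjoint map $\Lo(X)\to\Omega\Lo(\Sigma X)$ is an equivalence.
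\end{proposition}

\begin{proof}
Let $X_\bullet=S^1_\bullet\wedge X$, where $S^1_\bullet$ is the simplicial circle
$\Delta^1/\partial\Delta^1$. Then $X_p$ is a wedge of $p$ copies of $X$, and
$|X_\bullet|=\Sigma X$. The map in question factors as
\[
\Lo(X)\longrightarrow\Omega\|\Lo(X_\bullet)\|\longrightarrow\Omega\Lo(\Sigma X).
\]
By (C), and since realization preserves products,
$\|A_{X_\bullet}(U)\|\to A_{\Sigma X}(U)$ is an equivalence for each $U\in\D$. Taking
homotopy colimits over $\D$ shows that the second arrow is an equivalence.

For the first arrow we use (D). The edge maps $X_p\to X$ collapse onto the summands, so
$\Lo(X_p)\to\Lo(X)^p$ is an equivalence by Proposition \ref{wedge}. The multiplication on
$\pi_0\Lo(X)$ is induced by the fold map $X\vee X\to X$. The natural map
\[
\pi_2X=\pi_0A_X(U_1)\longrightarrow\pi_0\Lo(X)
\]
is onto, since every $U_k$ embeds in $U_1$. It is a homomorphism, since for $a,b\in\pi_2X$
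the class $i_{1*}a+i_{2*}b\in\pi_2(X\vee X)$ collapses to $a$ and to $b$, and folds to
$a+b$. Thus $\pi_0\Lo(X)$ is a group, and (D) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disks}]
Apply Proposition \ref{deloop} to all suspensions of $X$. It shows that the spaces
$\Lo(\Sigma^jX)$, $j\ge0$, form an $\Omega$-spectrum whose zeroth space is $\Lo(X)$. We must
identify this spectrum with $\CP\wedge X$.

The group $G=SO(2)$ acts on $U_1=\mathbb C$, and hence on
$A_{\Sigma^jX}(U_1)=\Omega^2\Sigma^jX$. Consider the map
\begin{equation}\label{onedisk}
\big(\Emb(U_1,U)\times EG\big)_+\wedge_G\Omega^2\Sigma^jX\longrightarrow A_{\Sigma^jX}(U),
\qquad(e,z,f)\longmapsto e_*f .
\end{equation}
It is natural in $U\in\D$ and commutes with the suspension maps in $j$. The inclusion
$\{1,\dots,k\}\times G\subset\Emb(U_1,U_k)$ is equivariant and is an equivalence. So for
$U=U_k$ the map \eqref{onedisk} is equivalent to the inclusion of the wedge of $k$ copies of
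$\Omega^2\Sigma^jX$ in their product. For $j\ge1$ the space $\Omega^2\Sigma^jX$ is
$(j-1)$-connected, so this inclusion is $(2j-1)$-connected, whatever the value of $k$.

Take reduced homotopy colimits over $U$. We obtain $(2j-1)$-connected maps
\[
\big((*\otimes\Emb(U_1,-))\times EG\big)_+\wedge_G\Omega^2\Sigma^jX
\longrightarrow\Lo(\Sigma^jX),
\]
which together form an equivalence of spectra. By \eqref{yoneda}, the space
$*\otimes\Emb(U_1,-)$ is weakly contractible. So the source is the homotopy orbit spectrum of
$G$ acting on $\{\Omega^2\Sigma^jX\}_j$. The latter is the function spectrum
$F(S^{\mathbb C},\Sigma^\infty X)\simeq S^{-\mathbb C}\wedge X$, where $G$ rotates $\mathbb C$
and acts trivially on $X$. Finally, $(S^{-\mathbb C})_{hG}$ is the Thom spectrum of the
negative of the canonical line bundle $EG\times_G\mathbb C\to BG$, which is $\CP$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

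The theorem of Madsen and Weiss (\cite[Theorem 1.1]{MW}; see \cite[\S7]{GMTW} for any number
of boundary circles) provides an integral homology equivalence
\[
\Z\times\Su_{\infty,n}(\pt)\longrightarrow\Omega^\infty\CP .
\]
Combining it with Theorems \ref{split} and \ref{disks}, and using the K\"unneth theorem, we
get integral homology equivalences
\[
\Z\times\Su_{\infty,n}(X;\gamma)\longrightarrow\Z\times\Su_{\infty,n}(\pt)\times\Lo(X)
\longrightarrow\Omega^\infty\CP\times\Omega^\infty(\CP\wedge X).
\]
The basepoint splits $\Sigma^\infty X_+$ as $\Sigma^\infty S^0\vee\Sigma^\infty X$, so the last
space is equivalent to $\Omega^\infty(\CP\wedge X_+)$. Let $\alpha$ be the composite. Since it
is an integral homology equivalence, $\Sigma^\infty\alpha_+$ is an equivalence of spectra.
Hence $\alpha$ is an isomorphism on every generalized homology theory. \qed

\end{document}
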